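\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Pinched submanifolds and the maximum principle]{Mean curvature flow of pinched submanifolds in Riemannian manifolds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu, Xu and Zhao that a closed,
suitably pinched submanifold of any codimension in a Riemannian manifold
shrinks to a round point under the mean curvature flow. One application of
the scalar maximum principle yields both the pinching estimate and the
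gradient estimate, with a power rate. Neither integral estimates nor a
blow-up argument is needed for them.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq2$, be a closed connected manifold, and let $F_0$ be a smooth
immersion of $M$ into a complete Riemannian manifold $(N^{n+d},\bar g)$. The
mean curvature flow starting from $F_0$ is the family of immersions
$F_t=F(\cdot,t)$ solving
\begin{equation}\label{MCF}
\frac{\partial F}{\partial t}=H,\qquad F(\cdot,0)=F_0,
\end{equation}
where $H$ is the trace of the second fundamental form $A$. We write $[0,T)$
for its maximal interval of existence.

Huisken proved that closed uniformly convex hypersurfaces of Euclidean space
shrink to round points \cite{H1}, and then treated Riemannian ambient spaces
\cite{H2}. In higher codimension, Andrews and Baker \cite{AB} replaced
convexity by a quadratic pinching condition. Their theorem was carried over to
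space forms in \cite{Ba,LXYZ}, and to Riemannian manifolds of bounded geometry
by Liu, Xu and Zhao \cite{LXZ}. The central step in these papers is an
estimate $|\Ao|^2\leq C|H|^{2-\delta}$ for the tracefree part of $A$. It comes
from a Poincar\'e-type inequality, $L^p$ estimates, a Sobolev inequality and
Stampacchia iteration, and it has been regarded as out of reach of the maximum
principle \cite[Section 4.4]{Ba}. A separate argument then bounds $\nabla H$.

A second route was found by Nguyen \cite{Ng}, who adapted the gradient
estimate of Huisken and Sinestrari \cite{HS}. It was used in the sphere by
Baker and Nguyen \cite{BN}, and for singularity analysis in Riemannian
manifolds by Nguyen and Vogiatzi \cite{NV1}. There one bounds $\nabla A$ and
the higher derivatives, extracts a blow-up limit, applies the strong maximum
principle to it, and classifies the limit. This gives $|\Ao|=o(|H|)$, without
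a rate.

Here we obtain the estimates for $\Ao$ and $\nabla A$ together, with a rate,
directly on the given flow. Assume that the sectional curvature and the
curvature tensor of $N$ satisfy
\begin{equation}\label{ambient}
-K_1\leq K_N\leq K_2,\qquad |\bar\nabla\bar R|\leq L,
\end{equation}
where $K_1,K_2,L\geq0$, and put
\begin{equation}\label{constants}
a=\begin{cases}\frac4{3n},&n=2,3,\\[2pt] \frac1{n-1},&n\geq4,\end{cases}
\qquad \mu=K_1+K_2+L^{2/3},\qquad b_0=40n\mu .
\end{equation}

\begin{theorem}\label{main}
Suppose that $N$ satisfies \eqref{ambient} and that $F_0$ satisfies
\begin{equation}\label{pinch}
|A|^2<a|H|^2-b_0 .
\end{equation}
Then $T<\infty$, and $F_t$ converges uniformly to a point $P\in N$ as
$t\to T$. The rescaled maps
\[
\tilde F_t=\frac{\exp_P^{-1}\circ F_t}{\sqrt{2n(T-t)}}
\]
converge in $C^\infty$ to an embedding of $M$ onto the unit sphere of an
$(n+1)$-dimensional linear subspace of $T_PN$.
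\end{theorem}

This contains \cite[Theorem 1.1]{LXZ}, which asserts contraction to a round
point for some computable $b_0(n,d,K_1,K_2,L)$. Our value of $b_0$ differs
from the one produced there and is not optimized. It is independent of $d$,
and it vanishes for flat $N$. The injectivity radius bound assumed in
\cite{LXZ} is not needed. The sphere theorem of \cite{LXZ} follows at once.

\begin{coro}
If $M$ admits an immersion as in Theorem \ref{main}, then $M$ is diffeomorphic
to $\mathbb S^n$.
\end{coro}

The proof applies the maximum principle to
\[
G=|\Ao|^2+\theta\,\frac{|\nabla A|^2}{Q},\qquad Q=a|H|^2-|A|^2-b_0,
\]
with $\theta>0$ small. The evolution of the second summand contains a negative
multiple of $|\nabla^2A|^2/Q$. Since $M$ is positively curved, the Ricci
identity bounds $|\nabla^2A|$ from below, pointwise, in terms of $\Ao$. In
return, the evolution of the first summand absorbs the errors created by the
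second. As a result $G$ grows more slowly than a power $Q^{1-\sigma}$.

\begin{remark}
The quotient $|\nabla A|^2/Q$ comes from \cite[Section 6]{HS} and
\cite{Ng,BN,NV1}, which are the closest earlier works; \cite{BN} also
considers $|\nabla A|^2/Q^{2-\sigma}$. In those gradient estimates the term
$|\nabla^2A|^2$ is spent on a cross term. Commutator identities for
$\nabla^2A$ underlie the Poincar\'e-type inequalities of \cite{H1,AB,LLN},
where they are integrated. The step that we have not found in the literature
is to keep the term $|\nabla^2A|^2$ and use the commutator pointwise in the
evolution of $G$. The algebra of Section 3 streamlines that of
\cite{H2,AB,LXZ}, and Sections 5 and 6 follow the familiar pattern of
\cite{Ha,H1,AB}.
\end{remark}

Section 2 collects notation and general facts about the flow. In Section 3 we
derive a single differential inequality, from which the preservation of
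\eqref{pinch} and the finiteness of $T$ follow. Section 4 contains the main
estimate. In Section 5 we find the blow-up rate and estimate the higher
derivatives, and in Section 6 we prove convergence.

\section{Preliminaries}

We use orthonormal frames, with Latin indices tangent and Greek indices normal
to $M$, and we sum over repeated indices unless stated otherwise. Let $g$ be
the induced metric, let $A^\alpha$ be the symmetric matrix
$(\langle A_{ij},e_\alpha\rangle)$, and let $\Ao=A-\frac1n g\otimes H$. Where
$H\neq0$ we choose $e_{n+1}=H/|H|$ and write
\[
h=A^{n+1},\qquad \ho=h-\tfrac1n|H|g,\qquad
|\hat A|^2=\sum_{\alpha>n+1}|A^\alpha|^2 .
\]
Thus $|A|^2=|h|^2+|\hat A|^2$, $|\Ao|^2=|\ho|^2+|\hat A|^2$ and
$|h|^2=|\ho|^2+\frac1n|H|^2$.

Put $k(X,Y)=\bar R(X,Y,X,Y)$, so that $|k(X,Y)|\leq\mu|X|^2|Y|^2$. The
polarization identity
\[
24\,\bar R(X,Y,Z,V)=\sum_{s,s'=\pm1}ss'
\big[k(X+sZ,Y+s'V)-k(X+sV,Y+s'Z)\big]
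\]
shows that
\begin{equation}\label{kappa}
|\bar R(X,Y,Z,V)|\leq\kappa:=\tfrac43\mu\qquad\text{for unit vectors }X,Y,Z,V.
\end{equation}

Let $\nabla_t$ be the metric-compatible time derivative on the tangent and
normal bundles, and let $\Box=\nabla_t-\Delta$. Then
$\Box|S|^2=2\langle\Box S,S\rangle-2|\nabla S|^2$ for any tensor $S$. The
basic evolution equations \cite[Section 3]{AB} are
$\partial_tg=-2\langle H,A\rangle$ and
\begin{equation}\label{evoA}
(\Box A)^\alpha=\langle A^\alpha,A^\beta\rangle A^\beta
+[A^\beta,[A^\beta,A^\alpha]]+E^\alpha,
\end{equation}
where
\begin{align*}
E^\alpha_{ij}={}&2\bar R_{ipjq}A^\alpha_{pq}-\bar R_{kjkp}A^\alpha_{pi}
-\bar R_{kikp}A^\alpha_{pj}+\bar R_{k\beta k\alpha}A^\beta_{ij}\\
&-2\bar R_{ip\beta\alpha}A^\beta_{jp}-2\bar R_{jp\beta\alpha}A^\beta_{ip}
+\bar\nabla_k\bar R_{kij\alpha}-\bar\nabla_i\bar R_{jkk\alpha}.
\end{align*}
Taking the trace gives
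\begin{equation}\label{evoH}
\Box H=\langle H,A_{pq}\rangle A_{pq}+\tr E .
\end{equation}

Only the size of $E$ matters. By \eqref{kappa}, fixing two indices of $\bar R$
leaves a matrix of operator norm at most $\kappa$. Up to its coefficient, each
of the first six terms of $E$ arises from $A$ by applying a sum of $n$ such
operators, or an $n\times n$ block matrix of them. It therefore has norm at
most $n\kappa|A|$. The last two terms are traces, each of norm at most
$\sqrt nL$. Hence
\begin{equation}\label{E}
|E|\leq12n\mu|A|+2\sqrt n\,\mu^{3/2}.
\end{equation}

Differentiating \eqref{evoA} and commuting derivatives gives, as usual,
\begin{equation}\label{evom}
\Box\nabla^mA=\sum_{i+j+k=m}\nabla^iA*\nabla^jA*\nabla^kA+E_m .
\end{equation}
Here $*$ denotes a universal contraction, and $E_m$ is a finite sum of terms
\[
\bar\nabla^l\bar R*\nabla^{i_1}A*\dots*\nabla^{i_r}A,\qquad r\geq0,\quad
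l+(i_1+1)+\dots+(i_r+1)=m+1 .
\]
The next lemma bounds all the factors $\bar\nabla^l\bar R$ along the flow.

\begin{lemma}\label{compact}
If $T<\infty$, then $F(M\times[0,T))$ lies in a compact subset of $N$.
\end{lemma}

\begin{proof}
Let $q\in N$ and $r=\operatorname{dist}(q,\cdot)$. By Hessian comparison,
$\bar\nabla^2r^2\leq\Lambda\bar g$ on $\{r<1\}$ with $\Lambda=\Lambda(K_1)$;
at cut points this holds in the sense of upper barriers. For a smooth function
$\phi$ on $N$ we have $\Box(\phi\circ F)=-\bar\nabla^2\phi(e_i,e_i)$. So, by
the maximum principle, $\min_M\min\{r^2\circ F_t,1\}+n\Lambda t$ is
nondecreasing. Thus a point at distance at least $1$ from $F_s(M)$ cannot lie
on $F_t(M)$ when $0\leq t-s<1/(n\Lambda)$. Finitely many such time steps cover
$[0,T)$, and $N$ is complete.
\end{proof}

We quote two standard facts.
\begin{itemize}
\item[(A)] If $T<\infty$ and the flow stays in a compact subset of $N$, then
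$|A|$ is unbounded on $M\times[0,T)$ \cite[Proposition 3.11]{Sm}.
\item[(B)] Let $\gamma(t)$, $t\in[0,T)$, be a smooth family of metrics on $M$.
If $\int_0^T\sup_M|\nabla^m\partial_t\gamma|\,dt<\infty$ for all $m\geq0$,
with the norm and connection of $\gamma(t)$, then $\gamma(t)$ converges in
$C^\infty$ to a Riemannian metric as $t\to T$
\cite[Section 14]{Ha}, \cite[Appendix A]{Br}.
\end{itemize}

\section{Preservation of the pinching condition}

Put $Q_s=s|H|^2-|A|^2$, so that $Q_{1/n}=-|\Ao|^2$ and $Q=Q_a-b_0$. Note that
$a=\min\{\frac4{3n},\frac1{n-1}\}$. We begin with the gradient terms in the
evolution of $Q_s$, using the idea of \cite[Lemma 2.2]{H2}.

\begin{lemma}\label{kato}
If $0\leq s\leq\frac4{3n}$, then
$2(|\nabla A|^2-s|\nabla H|^2)\geq\frac19|\nabla A|^2-61n^2\mu^2$.
\end{lemma}

\begin{proof}
The tensor $B_{ijk}=g_{jk}\nabla_iH+g_{ki}\nabla_jH+g_{ij}\nabla_kH$ has
$|B|^2=3(n+2)|\nabla H|^2$. The Codazzi equation and \eqref{kappa} give
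$|\operatorname{div}A-\nabla H|\leq n^{3/2}\kappa$. Therefore
\[
|\nabla A||B|\geq\langle\nabla A,B\rangle
=|\nabla H|^2+2\langle\operatorname{div}A,\nabla H\rangle
\geq3|\nabla H|^2-2n^{3/2}\kappa|\nabla H| .
\]
Since $s(n+2)/3\leq\frac89$, this gives
$\sqrt s\,|\nabla H|\leq\sqrt{8/9}\,|\nabla A|+n\kappa$. Squaring, we get
$s|\nabla H|^2\leq\frac{17}{18}|\nabla A|^2+17n^2\kappa^2$, and the lemma
follows.
\end{proof}

Next we consider the reaction term
$R_1=\sum_{\alpha,\beta}\big(\langle A^\alpha,A^\beta\rangle^2
+|[A^\alpha,A^\beta]|^2\big)$. The estimate below is essentially that of
\cite{AB}; compare also \cite[Section 3]{NV2}.

\begin{lemma}\label{reaction}
Where $H\neq0$, we have $R_1\leq|h|^2|A|^2-3Q|\hat A|^2$.
\end{lemma}

\begin{proof}
For symmetric matrices $B$ and $B'$, with $B$ diagonal with entries
$\lambda_i$,
\[
\langle B,B'\rangle^2+|[B,B']|^2
=\Big(\sum_i\lambda_iB'_{ii}\Big)^2
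+\sum_{i\neq j}(\lambda_i-\lambda_j)^2(B'_{ij})^2\leq2|B|^2|B'|^2 .
\]
In the terms of $R_1$ that pair $h$ with a tracefree $A^\alpha$,
$\alpha>n+1$, we may replace $h$ by $\ho$. Hence
\begin{align*}
R_1&\leq|h|^4+4|\ho|^2|\hat A|^2+2|\hat A|^4
=|h|^2|A|^2-|\hat A|^2\big(\tfrac1n|H|^2-3|\ho|^2-2|\hat A|^2\big).
\end{align*}
The last bracket is at least $\frac1n|H|^2-3|\Ao|^2=3Q_{4/(3n)}\geq3Q$.
\end{proof}

\begin{prop}\label{master}
Let $\frac1n\leq s\leq a$. At every point where $Q>0$,
\begin{equation}\label{evoQs}
\Box Q_s\geq\tfrac19|\nabla A|^2+2|h|^2Q_s+6Q|\hat A|^2-b_0|h|^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{evoA} and \eqref{evoH},
\[
\Box Q_s=2(|\nabla A|^2-s|\nabla H|^2)+2s|H|^2|h|^2-2R_1
+2\langle s\,g\otimes H-A,E\rangle .
\]
Also $|s\,g\otimes H-A|^2=|A|^2-s(2-ns)|H|^2\leq|A|^2$. By the two lemmas, it
remains to show that $61n^2\mu^2+2|A||E|\leq b_0|h|^2$. Since $Q>0$, we have
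$|h|^2\geq\frac1n|H|^2\geq\frac34(|A|^2+b_0)$. So \eqref{E} and
$b_0=40n\mu$ give
\[
61n^2\mu^2+2|A||E|\leq26n\mu|A|^2+62n^2\mu^2
\leq\tfrac34b_0(|A|^2+b_0)\leq b_0|h|^2.\qedhere
\]
\end{proof}

From now on we assume \eqref{pinch}.

\begin{theorem}\label{preserved}
The time $T$ is finite, and there is $\epsilon>0$ such that on $M\times[0,T)$
\begin{equation}\label{comparable}
\epsilon|H|^2\leq Q\leq|H|^2,\qquad Q\geq\epsilon,\qquad
\min_MQ\leq\frac n{2(T-t)} .
\end{equation}
Moreover, the sectional curvature of $g(t)$ satisfies $K_M\geq Q/2$.
\end{theorem}

\begin{proof}
Choose $\epsilon>0$ so that $U=Q_{a-\epsilon}-b_0=Q-\epsilon|H|^2$ satisfies
$U\geq\epsilon$ at $t=0$. This forces $a-\epsilon>\frac1n$. As long as $U>0$,
Proposition \ref{master} gives $\Box U\geq2|h|^2U\geq0$. Hence
$U\geq\epsilon$ for all $t$, which proves the first two assertions of
\eqref{comparable}. Taking $s=a$ in \eqref{evoQs}, we now obtain
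\begin{equation}\label{evoQ}
\Box Q\geq\tfrac19|\nabla A|^2+2|h|^2Q .
\end{equation}
In particular $\Box Q\geq\frac2nQ^2$, so the positive function $1/\min_MQ$
decreases at a rate of at least $2/n$. This gives $T<\infty$ and the third
assertion.

For the last claim we use an inequality of Chen \cite{Ch}. For a symmetric
matrix $B$, the Cauchy--Schwarz inequality gives
\[
\frac{(\tr B)^2}{n-1}\leq(B_{11}+B_{22})^2+\sum_{i>2}B_{ii}^2
\leq|B|^2+2(B_{11}B_{22}-B_{12}^2).
\]
Sum this over $B=A^\alpha$ and use the Gauss equation. Since $b_0\geq2K_1$,
we find $K_M\geq\frac12Q_{1/(n-1)}-K_1\geq\frac12Q$.
\end{proof}

In the rest of the paper, the letters $c$ and $C$, with or without subscripts,
denote positive constants that may depend on $N$ and $F_0$, but not on the
point of $M\times[0,T)$. By \eqref{comparable}, the functions $Q$, $|H|^2$,
$|h|^2$ and $|A|^2$ are mutually comparable and bounded away from zero. By
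Lemma \ref{compact}, each $\bar\nabla^l\bar R$ is bounded along the flow.

\section{A joint estimate for the tracefree second fundamental form and the gradient}

\begin{theorem}\label{joint}
There is $\sigma\in(0,\frac12]$ such that on $M\times[0,T)$
\[
|\Ao|^2+\frac{|\nabla A|^2}{|H|^2}\leq C|H|^{2-2\sigma}.
\]
\end{theorem}

Taking $s=\frac1n$ in \eqref{evoQs} gives
\begin{equation}\label{evoAo}
\Box|\Ao|^2\leq2|h|^2|\Ao|^2-\tfrac19|\nabla A|^2-6Q|\hat A|^2+b_0|h|^2 .
\end{equation}
The coefficient $2|h|^2$ is the same as in \eqref{evoQ}, and we need to lower
it slightly. The gain comes from the following lemma.

\begin{lemma}\label{hessian}
We have $Q^2|\Ao|^2\leq C\big(|\nabla^2A|^2+Q^2|\hat A|^2\big)$.
\end{lemma}

\begin{proof}
At a given point, choose $e_1,\dots,e_n$ to diagonalize $h$, with eigenvalues
$\lambda_i$. Fix $i\neq j$; there is no summation in this proof. The Ricci
identity gives
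\[
\big\langle(\nabla_i\nabla_j-\nabla_j\nabla_i)A_{ij},e_{n+1}\big\rangle
=\pm K_M(e_i,e_j)(\lambda_i-\lambda_j)
\pm\big\langle R^\perp(e_i,e_j)A_{ij},e_{n+1}\big\rangle .
\]
Here $|A_{ij}|\leq|\hat A|$ because $h_{ij}=0$. By the Ricci equation, the
normal curvature $R^\perp(e_i,e_j)$ has operator norm at most
$\kappa+2|A|^2\leq CQ$. Since $K_M\geq Q/2$, we obtain
\[
\tfrac12Q|\lambda_i-\lambda_j|\leq2|\nabla^2A|+CQ|\hat A| .
\]
Now use $|\Ao|^2=\frac1n\sum_{i<j}(\lambda_i-\lambda_j)^2+|\hat A|^2$.
\end{proof}

\begin{prop}
The function $W=|\nabla A|^2/Q$ satisfies
\begin{equation}\label{evoW}
\Box W\leq-c_1Q|\Ao|^2+C_1\big(|\nabla A|^2+Q|\hat A|^2+1\big).
\end{equation}
\end{prop}

\begin{proof}
Put $S=\nabla^2A-Q^{-1}\nabla Q\otimes\nabla A$. The quotient rule gives the
identity
\[
\Box W=\frac{2\langle\Box\nabla A,\nabla A\rangle}{Q}
-\frac WQ\,\Box Q-\frac2Q|S|^2 .
\]
By \eqref{evom}, $|\Box\nabla A|\leq CQ(|\nabla A|+1)$. By \eqref{evoQ},
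$\Box Q\geq\frac19QW$. Hence
\[
\Box W\leq C(|\nabla A|^2+1)-\frac19W^2-\frac2Q|S|^2 .
\]
The two negative terms together control the full Hessian. Indeed,
$|\nabla Q|^2\leq CQ|\nabla A|^2$, and so
\[
\frac{|\nabla^2A|^2}{Q}\leq\frac2Q|S|^2+\frac{2|\nabla Q|^2|\nabla A|^2}{Q^3}
\leq\frac2Q|S|^2+CW^2 .
\]
Thus $\Box W\leq C(|\nabla A|^2+1)-c|\nabla^2A|^2/Q$, and Lemma
\ref{hessian} gives \eqref{evoW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
Let $\theta=1/(18C_1)$ and $G=|\Ao|^2+\theta W$. Adding $\theta$ times
\eqref{evoW} to \eqref{evoAo}, we get
\[
\Box G\leq2|h|^2|\Ao|^2-c_1\theta Q|\Ao|^2-\tfrac1{18}QW+C_2|h|^2 .
\]
Since $Q\geq\epsilon|h|^2$, the two negative terms add up to at most
$-2\sigma|h|^2G$ for some constant $\sigma\in(0,\frac12]$. Therefore
\[
\Box(G+C_2)\leq2(1-\sigma)|h|^2(G+C_2).
\]
On the other hand, the concavity of $x\mapsto x^{1-\sigma}$ and \eqref{evoQ}
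give
\[
\Box Q^{1-\sigma}\geq(1-\sigma)Q^{-\sigma}\,\Box Q
\geq2(1-\sigma)|h|^2Q^{1-\sigma}.
\]
Choose $C_3$ so that $G+C_2\leq C_3Q^{1-\sigma}$ at $t=0$. By the maximum
principle, this inequality holds for all $t<T$. The theorem follows from
\eqref{comparable}.
\end{proof}

\section{The blow-up rate and the higher derivatives}

Write $\tau=T-t$. We first compare the mean curvature at different points, by
the Bonnet--Myers argument of \cite{Ha,H1}.

\begin{prop}\label{rate}
We have $c\leq\tau|H|^2\leq C$. Moreover, there is $P\in N$ such that
$\operatorname{dist}(F(x,t),P)\leq C\sqrt\tau$ for all $(x,t)$.
\end{prop}

\begin{proof}
Let $\rho(t)=\max_M|H|$. By \eqref{evoH}, $\Box|H|^2\leq C|H|^4$. Hence
$\rho(t)^{-2}\leq\rho(t')^{-2}+C(t'-t)$ for $t<t'<T$. By (A), we may let
$t'\to T$ along a sequence with $\rho(t')\to\infty$. This gives
$\rho^2\geq c/\tau$.

Theorem \ref{joint} shows that $\big|\nabla|H|^{\sigma-1}\big|\leq C$. Put
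$D=3\pi/\sqrt\epsilon$, and let $B$ be the intrinsic ball of radius $D/\rho$
about a point $x$ where $|H|=\rho$. On $B$ we have
\[
|H|^{\sigma-1}\leq\rho^{\sigma-1}(1+CD\rho^{-\sigma}).
\]
So for $t$ close to $T$ we have $|H|\geq\rho/2$, and hence
$K_M\geq\epsilon\rho^2/8$, on $B$. By the Bonnet--Myers argument, no geodesic
from $x$ of length $D/\rho$ is minimizing. As $M$ is connected, $B=M$.

Consequently $\rho\leq2\min_M|H|\leq C/\sqrt\tau$ by \eqref{comparable}. This
proves the first claim near $T$, and hence on $[0,T)$. It also follows that
the diameter of $g(t)$ is at most $C\sqrt\tau$ and that
$\int_t^T\rho\leq C\sqrt\tau$. These two bounds give the second claim.
\end{proof}

The power gained in Theorem \ref{joint} passes to all derivatives by a
Bernstein-type argument.

\begin{theorem}\label{decay}
Let $\delta=\sigma/2$. Then $|\Ao|\leq C\tau^{-1/2+\delta}$, and for every
$m\geq1$,
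\begin{equation}\label{decaym}
|\nabla^mA|\leq C_m\tau^{-(m+1)/2+\delta}.
\end{equation}
\end{theorem}

\begin{proof}
The bounds for $\Ao$ and $\nabla A$ follow from Theorem \ref{joint} and
Proposition \ref{rate}. Suppose that \eqref{decaym} holds for the orders
$1,\dots,m$, and let $k\in\{m,m+1\}$. Consider the right side of
\eqref{evom} at order $k$. The terms containing $\nabla^kA$ are bounded by
$C\tau^{-1}|\nabla^kA|$. Every other cubic term has a factor $\nabla^iA$ with
$1\leq i\leq m$, and is bounded by $C\tau^{-(k+3)/2+\delta}$. The other terms
of $E_k$ are bounded by $C\tau^{-(k+1)/2}$. Writing $w_k=|\nabla^kA|^2$, we
conclude that
\[
\Box w_k\leq-2w_{k+1}+C\tau^{-1}w_k+C\tau^{-k-2+\sigma}.
\]
For a large constant $\Lambda$, the function $f=\tau w_{m+1}+\Lambda w_m$
therefore satisfies
\[
\Box f\leq(C-2\Lambda)w_{m+1}+C(1+\Lambda)\tau^{-m-2+\sigma}
\leq C'\tau^{-m-2+\sigma}.
\]
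The maximum principle gives $f\leq C\tau^{-m-1+\sigma}$, which implies
\eqref{decaym} at order $m+1$.
\end{proof}

\section{Convergence to a round point}

We now finish the proof of Theorem \ref{main}. All $O$-terms below are uniform
on $M$. Let $\bar\nabla_t$ be the ambient covariant derivative along the curve
$t\mapsto F(x,t)$. Then
$\bar\nabla_tH=\nabla_tH-\langle H,\nabla_iH\rangle e_i$, so \eqref{evoH} and
Theorem \ref{decay} give
\begin{equation}\label{ode}
\bar\nabla_tH=\tfrac1n|H|^2H+O(\tau^{-3/2+\delta}).
\end{equation}
By Proposition \ref{rate}, it follows that
$\partial_t|H|^{-2}=-\frac2n+O(\tau^\delta)$. Integrating from $t$ to $T$, we
find
\begin{equation}\label{sharp}
|H|^2=\frac n{2\tau}+O(\tau^{-1+\delta}).
\end{equation}

\begin{lemma}\label{limits}
As $t\to T$, the maps $\tilde F_t$ converge uniformly to a map $\tilde F_T$
with $|\tilde F_T|=1$, and the metrics $\tilde g(t)=g(t)/(2n\tau)$ converge in
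$C^\infty$ to a Riemannian metric $\tilde g(T)$.
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{sharp},
$\bar\nabla_t(\sqrt\tau H)=O(\tau^{-1+\delta})$. For $t$ near $T$ we work in
normal coordinates at $P$ and put $X=\exp_P^{-1}\circ F$. The Christoffel
symbols at $X$ are $O(\sqrt\tau)$, so
$\partial_t(\sqrt\tau\,\partial_tX)=O(\tau^{-1+\delta})$. Hence
$\sqrt\tau\,\partial_tX=V(x)+O(\tau^\delta)$ for some map $V:M\to T_PN$, and
$|V|^2=n/2$ by \eqref{sharp}. Integrating once more gives
$X=-2\sqrt\tau\,V+O(\tau^{1/2+\delta})$. This proves the first claim, with
$\tilde F_T=-\sqrt{2/n}\,V$.

Next, $\partial_t\tilde g=\omega/(2n\tau)$, where
\[
\omega=\frac g\tau-2\langle H,A\rangle
=\Big(\frac1\tau-\frac2n|H|^2\Big)g-2\langle H,\Ao\rangle .
\]
By \eqref{sharp} and Theorem \ref{decay},
$|\nabla^m\omega|_g\leq C_m\tau^{-1-m/2+\delta}$ for all $m\geq0$. Thus
\[
|\nabla^m\partial_t\tilde g|_{\tilde g}
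=(2n\tau)^{m/2}|\nabla^m\omega|_g\leq C_m\tau^{-1+\delta}.
\]
This is integrable in $t$, so (B) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_t(y)=\exp_P(\sqrt{2n\tau}\,y)$. On the ball of radius $2$ in $T_PN$,
the metrics $\bar g_t=\phi_t^*\bar g/(2n\tau)$ converge smoothly to the
Euclidean metric. For $t$ near $T$, the map $\tilde F_t$ is an isometric
immersion of $(M,\tilde g(t))$ into this ball with the metric $\bar g_t$. By
Theorem \ref{decay} and \eqref{sharp}, its second fundamental form is bounded
together with all its covariant derivatives, its tracefree part tends to zero,
and the length of its mean curvature vector tends to $n$.

By the Gauss and Weingarten formulas, all covariant derivatives of
$d\tilde F_t$ are then bounded. Since $\tilde g(t)$ and $\bar g_t$ converge
smoothly, the maps $\tilde F_t$ are bounded in every $C^k$ norm, in fixed
charts. The uniform convergence in Lemma \ref{limits} is therefore smooth
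convergence.

The limit $\tilde F_T$ is a totally umbilical isometric immersion of
$(M,\tilde g(T))$ into Euclidean space, with mean curvature vector of length
$n$. As $M$ is closed and connected, $\tilde F_T$ is a covering map onto a
round $n$-sphere of radius $1$. As $n\geq2$, it is an embedding. Finally, this
sphere lies in the unit sphere of $T_PN$, so it is centered at the origin.
\end{proof}

\begin{remark}
In \cite{LXZ} the metric $\bar g$ is instead multiplied by the factor
$\psi(t)^2$ that keeps the volume of $M$ fixed. For this factor,
$\psi\sqrt{2n\tau}=
(\operatorname{Vol}g(0)/\operatorname{Vol}\tilde g(t))^{1/n}$ has a positive
limit. So in that normalization the submanifolds also converge smoothly, to a
round sphere with the volume of the initial submanifold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and C. Baker: \textit{Mean curvature flow of pinched
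submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{Ba} C. Baker: \textit{The mean curvature flow of submanifolds of high
codimension}, arXiv:1104.4409.

\bibitem{BN} C. Baker and H. T. Nguyen: \textit{Evolving pinched submanifolds
of the sphere by mean curvature flow}, arXiv:2004.12259.

\bibitem{Br} S. Brendle: Ricci Flow and the Sphere Theorem, Graduate Studies in
Mathematics 111, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{Ch} B.-Y. Chen: \textit{Some pinching and classification theorems for
minimal submanifolds}, Arch. Math. \textbf{60} (1993), 568--578.

\bibitem{Ha} R. Hamilton: \textit{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{H1} G. Huisken: \textit{Flow by mean curvature of convex surfaces into
spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{H2} G. Huisken: \textit{Contracting convex hypersurfaces in Riemannian
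manifolds by their mean curvature}, Invent. Math. \textbf{84} (1986), 463--480.

\bibitem{HS} G. Huisken and C. Sinestrari: \textit{Mean curvature flow with
surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009),
137--221.

\bibitem{LLN} M. Langford, S. Lynch and H. T. Nguyen: \textit{Quadratically
pinched submanifolds of the sphere via mean curvature flow with surgery},
arXiv:2109.03651.

\bibitem{LXYZ} K. F. Liu, H. W. Xu, F. Ye and E. T. Zhao: \textit{Mean
curvature flow of higher codimension in hyperbolic spaces}, arXiv:1105.5686.

\bibitem{LXZ} K. F. Liu, H. W. Xu and E. T. Zhao: \textit{Mean curvature flow
of higher codimension in Riemannian manifolds}, arXiv:1204.0107.

\bibitem{Ng} H. T. Nguyen: \textit{Cylindrical estimates for high codimension
mean curvature flow}, arXiv:1805.11808.

\bibitem{NV1} H. T. Nguyen and A. A. Vogiatzi: \textit{Singularity models for
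high codimension mean curvature flow in Riemannian manifolds},
arXiv:2303.00414.

\bibitem{NV2} H. T. Nguyen and A. A. Vogiatzi: \textit{Quadratic convexity for
closed and free boundary high codimension mean curvature flow},
arXiv:2611.24246.

\bibitem{Sm} K. Smoczyk: \textit{Mean curvature flow in higher codimension:
introduction and survey}, Global Differential Geometry, Springer Proc. Math.
17, Springer, 2012, 231--274; arXiv:1104.3222.

\end{thebibliography}
\end{document}
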